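\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{them}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{pro}{Problem}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
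\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}

\title{\textbf{Rational Orthogonal Similarity of Integral Matrices and the Density of Square-free Discriminants}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a symmetric integral matrix $A$ of order $n$ \emph{rigid} if the only rational orthogonal matrices $Q$ with $Q^TAQ$ integral are the signed permutation matrices. Wang and Yu proved that $A$ is rigid when its discriminant $\Delta_A$ is odd and square-free. They conjectured that this hypothesis holds for a positive proportion of all $A$.

We strengthen their theorem: if $\Delta_A\ne0$, the common denominator of all such $Q$ divides the index of $\Z[A]$ in its maximal order, and this bound is attained. We prove their conjecture for every fixed $n\ge2$, with matrices ordered by their largest entry, obtaining an explicit density and a power-saving error term. Finally, we show that the matrices which are not rigid have a density, equal to $\binom n42^{-n}+O(n^93^{-n})$. The main step is an unconditional bound for the number of matrices whose discriminant has a large square factor. It rests on Hecke's theorem that the different is a square in the class group.
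\end{abstract}

\noindent Key Words: Discriminant; Square-free sieve; Rational orthogonal matrix; Level; Class group; Cospectral matrices\\
AMS classification: 05C50, 11C20, 11N36, 11R29

\section{Introduction}

For a ring $R$, let $S_n(R)$ be the set of symmetric matrices of order $n$ over $R$, and $O_n(R)$ the group of matrices with $Q^TQ=I$. We assume $n\ge2$, put $N=n(n+1)/2$, and reserve the letter $p$ for primes. Given $A\in S_n(\Z)$, let $\phi_A$ be its characteristic polynomial, $\Delta_A$ the discriminant of $\phi_A$, and
\[\cQ_A=\{Q\in O_n(\Q): Q^TAQ\in S_n(\Z)\}.\]
The \emph{level} $\ell(Q)$ is the least common denominator of the entries of $Q$. The orthogonal matrices of level one are the signed permutation matrices, and we call $A$ \emph{rigid} if $\cQ_A$ contains nothing else. Two questions are studied here.

\begin{pro} Which levels can occur in $\cQ_A$, and when is $A$ rigid?\end{pro}
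\begin{pro} What proportion of matrices is rigid, and what proportion is recognized as rigid by its discriminant?\end{pro}

These questions come from spectral graph theory. Wang and Xu~\cite{WX} showed that, for a controllable graph, being determined by the generalized spectrum (DGS) is a question about the levels of those $Q\in\cQ_A$ that fix the all-ones vector $e$. This led to the criteria of \cite{W3,W4,GWW}, and recently to Xiang's theorem~\cite{Xi} that almost all graphs are DGS. Without the constraint $Qe=e$, the basic result is the following.

\begin{them}[Wang and Yu~\cite{WY}]\label{WYthm}
A matrix $A\in S_n(\Z)$ with odd and square-free discriminant is rigid.
\end{them}

Van Werde~\cite{V2} extended this to Dedekind domains, in the form that $p\mid\ell(Q)$ implies $p^2\mid\Delta_A$. He also bounded the levels by means of isotropic Krylov spaces, and gave an algorithm that lists $\cQ_A$.

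Concerning Problem 2, Wang and Yu~\cite[Remark 1]{WY} conjectured that a positive proportion of symmetric integral matrices have square-free discriminant, in analogy with the theorem of Bhargava, Shankar and Wang~\cite{BSW} on monic polynomials of fixed degree. The conjecture is recorded as open in~\cite{Mar}. Lvov and Van Werde~\cite{LV} analysed a profinite model and predicted the proportion $0.1686\ldots$ for large random $(0,1)$-matrices. The probability of failing to be rigid has been estimated when the denominators of $Q$ are restricted in size~\cite{V1,Zh}.

Suppose that $\Delta_A\neq0$. The \emph{index} $\ind(A)$ is the index of the ring $\Z[A]$ in the maximal order of the algebra $\Q[A]$. Its square divides $\Delta_A$. Our first result sharpens Theorem~\ref{WYthm}.

\begin{them}\label{Main1}
Let $A\in S_n(\Z)$ with $\Delta_A\ne0$, and let $\Lambda_A=\sum_{Q\in\cQ_A}Q\Z^n$. Then $[\Lambda_A:\Z^n]$ divides $\ind(A)$. In particular, $\ell(Q)\mid\ind(A)$ and $\ell(Q)^2\mid\Delta_A$ for every $Q\in\cQ_A$, and $A$ is rigid whenever $\ind(A)=1$.
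\end{them}

\begin{rem}
Equality can hold in all three divisibilities (Example 1). The last assertion is close to the uniqueness results for $p$-adic orbits in \cite{BG} and \cite[Proposition 35]{BGW}. The hypothesis $\Delta_A\ne0$ is necessary for rigidity. Indeed, if $\Delta_A=0$, then $A$ commutes with a non-zero real skew-symmetric matrix, hence with a rational one $S$, and $\cQ_A$ contains $(I-tS)(I+tS)^{-1}$ for all $t\in\Q$.
\end{rem}

Let $\cB(H)$ be the set of $A\in S_n(\Z)$ with entries in $[-H,H]$. The \emph{density} of a subset of $S_n(\Z)$ is the limit of its proportion in $\cB(H)$ as $H\to\infty$. Put $\chi_n(p)=\left(\frac{-1}{p}\right)^{n/2}$ if $n$ is even and $p$ is odd, and $\chi_n(p)=0$ otherwise. Define
\[\kappa_p=\Bigl(1-\frac{\chi_n(p)}{p^{n/2}}\Bigr)\prod_{1\le j<n/2}\Bigl(1-\frac1{p^{2j}}\Bigr),\qquad
\sigma_p=\begin{cases}\frac12,&p=2,\\[1mm] 1-\frac1p+\frac{(p-1)^2(1-(-p)^{2-n})}{p^2(p+1)},&p>2.\end{cases}\]
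The main result of the paper proves the conjecture of Wang and Yu in the setting of \cite{BSW}, that is, for fixed order and growing entries.

\begin{them}\label{Main2}
For every $n\ge2$ there are constants $c>0$ and $D_n'>D_n>0$ such that
\begin{align*}
\#\{A\in\cB(H):\Delta_A\text{ is odd and square-free}\}&=D_n(2H)^N+O(H^{N-c}),\\
\#\{A\in\cB(H):\Delta_A\ne0,\ \ind(A)=1\}&=D'_n(2H)^N+O(H^{N-c}).
\end{align*}
For $n\ge3$ we have $D_n=\prod_p\kappa_p\sigma_p$.
\end{them}

As $n\to\infty$, $D_n$ tends to the constant $0.1686\ldots$ of Lvov and Van Werde. The conclusion of Theorem~\ref{WYthm} holds far more often than its hypothesis. The next theorem places no restriction on $\Delta_A$ or on the level.

\begin{them}\label{Main3}
For every $n\ge2$, the matrices in $S_n(\Z)$ that are not rigid have a density $\varepsilon_n$. As $n\to\infty$,
\[\varepsilon_n=\binom n4 2^{-n}+O(n^93^{-n}).\]
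\end{them}

The main term comes from switching on four indices, as in \cite{GM,HS}. Theorems~\ref{Main2} and~\ref{Main3} both depend on the following tail estimate.

\begin{them}\label{Tail}
For every $n\ge2$ there is $c>0$ such that, for all $H,X\ge1$,
\[\#\{A\in\cB(H): m^2\mid\Delta_A\text{ for some integer }m>X\}\ll H^N(X^{-c}+H^{-c}).\]
\end{them}

\begin{rem}
Theorem~\ref{Tail} is not a formal consequence of \cite{BSW}. The number of symmetric matrices with a given characteristic polynomial is governed by the $2$-torsion of a class group, so a sparse set of polynomials might account for many matrices. Similar estimates are left as hypotheses in \cite{HSV,Si}.

We follow Bhargava's strategy~\cite{Bh} of replacing a condition modulo $p^2$ by a condition of codimension two modulo $p$. The new point is how the replacement is made. Hecke's theorem supplies sufficiently many unimodular lattices, possibly indefinite, on which the whole maximal order acts, and on these a prime divisor of the index can be seen modulo $p$. The dictionary between ideal classes and pairs of symmetric matrices, and the method of counting in the cusp, come from \cite{BG,HSV,Si}; the link with Hecke's theorem appears in~\cite{Sw}. In the cusp, the index plays the part of the $Q$-invariant of~\cite{BSW}. We prove the counting estimates that we need directly.
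\end{rem}

The paper is arranged as follows. Section 2 collects background. Theorem~\ref{Main1} is proved in Section 3, and local densities are computed in Section 4. Sections 5, 6 and 7 contain the proofs of Theorems~\ref{Tail}, \ref{Main2} and~\ref{Main3}. Examples are given in Section 8 and open questions in Section 9.

\section{Preliminaries}

Implied constants may depend on $n$, except where we say that they are absolute. We write $u_+=\max(u,0)$. A matrix of order $n$ over a field is \emph{cyclic} if its minimal polynomial has degree $n$. Equivalently, it has a cyclic vector; equivalently, all its eigenspaces over the algebraic closure are one-dimensional.

\subsection{Self-dual lattices and the conductor}

Let $f\in\Z[x]$ be monic of degree $n$ with discriminant $\Delta(f)\ne0$. Let $K=\Q[x]/(f)$, let $\theta$ be the class of $x$, and let $R=\Z[\theta]$. Let $\cO$ be the maximal order of $K$, which is a product of Dedekind domains, and let $\fd$ be its different. Put $\ind(f)=[\cO:R]$. The \emph{conductor} $\ff$ is the largest ideal of $\cO$ contained in $R$; it contains $\ind(f)$. We have $f'(\theta)\cO=\ff\fd$ and $\Delta(f)=\ind(f)^2\operatorname{disc}(\cO)$, see \cite{Ne}. Hence $\Nm(\ff)=\ind(f)^2$.

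The non-degenerate symmetric bilinear forms on $K$ for which $\theta$ is self-adjoint are
\[\langle x,y\rangle_\delta=\Tr(\delta xy),\qquad\delta\in K^\times.\]
The dual of a fractional ideal $\fa$ of $\cO$ for this form is $\fa^\vee=(\delta\fd\fa)^{-1}$. If $A\in S_n(\Z)$ and $\phi_A=f$, we may identify $\Q^n$ with $K$ so that $A$ becomes multiplication by $\theta$. The standard inner product is then some $\langle\,,\rangle_\delta$, and $\Z^n$ is a self-dual $R$-stable lattice.

\begin{lemma}\label{cond}
Let $L\subset K$ be an $R$-stable lattice that is self-dual for $\langle\,,\rangle_\delta$, and let $\fa=\cO L$. Then $\ff\fa\subset\fa^\vee\subset L\subset\fa$. In particular, $(\delta\fd\fa^2)^{-1}$ is an integral ideal dividing $\ff$.
\end{lemma}
\begin{proof}
From $L\subset\fa$ we get $\fa^\vee\subset L$. Also $\ff\fa=\ff L\subset L$, so $\langle\ff\fa,\cO L\rangle_\delta=\langle\ff\fa,L\rangle_\delta\subset\Z$.
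\end{proof}

\subsection{Square factors of the discriminant}

Recall that $\Delta_A=\pm\det\phi_A'(A)$. Let $\cY$ be the closed subscheme of the space of symmetric matrices on which $\phi'_A(A)$ has rank at most $n-2$.

\begin{lemma}\label{types}
Let $A\in S_n(\Z)$. If $A\bmod p$ lies in $\cY(\F_p)$, then $p^2\mid\Delta_A$. If it does not, then $A$ is cyclic modulo $p$. If in addition $p\mid\Delta_A$, then $p$ is odd and, for some $\lambda\in\Z$,
\begin{equation}\label{shape}
\phi_A\equiv(x-\lambda)^2\psi\pmod p,\qquad \psi\text{ square-free over }\F_p,\quad\psi(\lambda)\not\equiv0\pmod p.
\end{equation}
Whenever $p$ is odd and \eqref{shape} holds, $p^2\mid\Delta_A$ is equivalent to $p^2\mid\phi_A(\lambda)$, and it implies $p\mid\ind(A)$ if $\Delta_A\neq0$.
\end{lemma}
\begin{proof}
The first statement is clear. An eigenspace of dimension at least two belongs to a multiple root, so it is killed by $\phi_A'(A)$. Hence a matrix outside $\cY(\F_p)$ is cyclic. For a cyclic matrix, the corank of $\phi_A'(A)$ is $\deg\gcd(\phi_A,\phi_A')$. An irreducible factor $g$ of multiplicity $k$ contributes $g^{k-1}$ to this gcd if $p\nmid k$, and $g^k$ if $p\mid k$. So degree one forces \eqref{shape} and $p\ne2$.

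By Hensel's lemma, \eqref{shape} lifts to $\phi_A=((x-b)^2-D)\tilde\psi$ over $\Z_p$, with $b\equiv\lambda$ and $D\equiv0$ modulo $p$. Then $\Delta_A$ is a unit times $D$, and $\phi_A(\lambda)\equiv-D\tilde\psi(\lambda)\pmod{p^2}$. If $p^2\mid D$, then $(x-b)/p$ is integral over $\Z_p$ in the quadratic factor, so $\Z_p[A]$ is not maximal.
\end{proof}

In particular, a square-free discriminant is automatically odd.

\subsection{Some quoted results}

\begin{them}[Hecke~{\cite[Theorem 176]{He}}]\label{Hecke}
The class of the different of a number field is a square in the class group.
\end{them}

\begin{them}[Ekedahl~\cite{Ek}; Bhargava~{\cite[Theorem 3.3]{Bh}}]\label{Ek}
Let $Y$ be a closed subscheme of $\mathbb A^N_\Z$ whose generic fibre has codimension at least two. For $H\ge1$ and $P\ge2$, the number of $a\in\Z^N\cap[-H,H]^N$ whose reduction lies in $Y(\F_p)$ for some $p>P$ is $O_Y(H^N/P+H^{N-1})$.
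\end{them}

\begin{them}[Cohen~\cite{Co}]\label{HIT}
Let $F\in\Z[a_1,\dots,a_N][x]$ be monic in $x$ and irreducible. For $H\ge2$, the number of $a\in\Z^N\cap[-H,H]^N$ for which $F(a,x)$ is reducible is $O_F(H^{N-1/2}\log H)$.
\end{them}

We also use two facts from the geometry of numbers~\cite{Ca}. Let a lattice in $\R^n$ have successive minima $\mu_1\le\dots\le\mu_n$. Then it has a basis with $\|e_i\|\ll\mu_i$, and the minima $\mu_i^*$ of the dual lattice satisfy $\mu_i\mu^*_{n+1-i}\asymp1$.

\section{The level of $Q$ and the index of $A$}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{Main1}}}]
Identify $\Q^n$ with $K$ as in Section 2.1. For $Q\in\cQ_A$, the lattice $Q\Z^n$ is self-dual and $A$-stable. By Lemma~\ref{cond}, the ideal $\fa_Q=\cO Q\Z^n$ satisfies $\delta\fd\ff\fa_Q^2\subset\cO$. At each prime of $\cO$, this is a lower bound for the valuation of $\fa_Q$ that does not depend on $Q$. Hence $\fb=\sum_Q\fa_Q$ is a fractional ideal with $\delta\fd\ff\fb^2\subset\cO$. Therefore
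\[\ff\fb\subset\fb^\vee\subset\Z^n\subset\Lambda_A\subset\fb.\]
By duality $[\fb:\Z^n]=[\Z^n:\fb^\vee]$. So $[\fb:\Z^n]^2=[\fb:\fb^\vee]$ divides $[\fb:\ff\fb]=\ind(A)^2$, and $[\Lambda_A:\Z^n]$ divides $\ind(A)$. Finally, $\ell(Q)$ is the exponent of the subgroup $(Q\Z^n+\Z^n)/\Z^n$ of $\Lambda_A/\Z^n$.
\end{proof}

The graph criterion \cite[Theorem 1.5]{WY} improves in the same way.

\begin{cor}
Let $G$ be a graph with adjacency matrix $A$, and let $W=[e,Ae,\dots,A^{n-1}e]$. Suppose that $w=2^{-\lfloor n/2\rfloor}\det W$ is odd, and that no prime $p$ with $p^2\mid w$ divides $\ind(A)$. Then $G$ is DGS.
\end{cor}
\begin{proof}
As $W$ is non-singular, $A$ has simple eigenvalues. By \cite{WX}, it suffices to show that $\ell(Q)=1$ whenever $Q\in O_n(\Q)$, $Qe=e$ and $Q^TAQ$ is an adjacency matrix. By \cite{W3,W4}, $\ell(Q)$ is odd and each of its prime factors satisfies $p^2\mid w$. Now apply Theorem~\ref{Main1}.
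\end{proof}

\section{Local densities}

Let $\nu(m)$ be the density of the matrices with $m^2\mid\Delta_A$. The function $\nu$ is multiplicative.

\begin{lemma}\label{fibre}
Let $f\in\F_p[x]$ be monic of degree $n$. Suppose that $f$ is square-free, or that $p$ is odd and $f$ has an irreducible factor of multiplicity one. Then exactly $\kappa_pp^{N-n}$ cyclic matrices in $S_n(\F_p)$ have characteristic polynomial $f$.
\end{lemma}
\begin{proof}
Let $E=\F_p[x]/(f)$, and let $\tau:E\to\F_p$ be the coefficient of $x^{n-1}$. We count the bases of $E$ in which multiplication by $x$ has a symmetric matrix. Each of the matrices in question arises from $|E^\times|$ bases. On the other hand, these bases are exactly the orthonormal bases of the forms $\tau(\delta uv)$ with $\delta\in E^\times$. So the number of matrices is $|O_n(\F_p)|$ times the proportion of $\delta$ for which an orthonormal basis exists.

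For odd $p$, such a basis exists if and only if the determinant $(-1)^{n(n-1)/2}\Nm(\delta)$ is a square. Since $E$ has a field as a direct factor, the norm is onto $\F_p^\times$, and the proportion is $1/2$. For $p=2$, such a basis exists if and only if the form is not alternating. Squaring is bijective on $E$, so the proportion is $1$. Finally, $|O_n(\F_p)|$ equals $2\kappa_pp^{N-n}$ for odd $p$ and $\kappa_2 2^{N-n}$ for $p=2$; see~\cite{Mac}.
\end{proof}

\begin{lemma}\label{local}
For $n\ge3$ we have $1-\nu(p)=\kappa_p\sigma_p$. For all $n\ge2$ we have $\nu(p)<1$ and $\nu(p)\ll p^{-2}$.
\end{lemma}
\begin{proof}
Let $n\ge3$. There are $p^n-p^{n-1}$ square-free monic polynomials of degree $n$ over $\F_p$. By Lemma~\ref{fibre}, the density of $p\nmid\Delta_A$ is $\kappa_p(1-1/p)$. By Lemma~\ref{types}, this settles $p=2$.

For odd $p$ we must add the matrices that are cyclic modulo $p$, satisfy \eqref{shape}, and have $p^2\nmid\phi_A(\lambda)$. For given $\lambda$, let $a_k$ be the number of monic square-free $\psi$ of degree $k$ with $\psi(\lambda)\ne0$. Then $a_1=p-1$, and $a_k+a_{k-1}=p^k-p^{k-1}$ for $k\ge2$. So $a_k=(p-1)(p^k-(-1)^k)/(p+1)$. Next, for symmetric $X$,
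\[\phi_{A+pX}(\lambda)\equiv\phi_A(\lambda)-p\operatorname{tr}(\adj(\lambda I-A)X)\pmod{p^2}.\]
The adjugate is symmetric, and it is non-zero modulo $p$ because $A$ is cyclic. Hence a proportion $1-1/p$ of the lifts modulo $p^2$ have $p^2\nmid\phi_A(\lambda)$. By Lemma~\ref{fibre}, the density to be added is $\kappa_pp^{-n}\cdot pa_{n-2}\cdot(1-1/p)$, and the total is $\kappa_p\sigma_p$. Both factors are positive and equal to $1-O(p^{-2})$.

For $n=2$ we have $\Delta_A=(A_{11}-A_{22})^2+4A_{12}^2$. So $\nu(p)$ equals $1/2$, $p^{-2}$ or $(3p-2)/p^3$, according as $p=2$, $p\equiv3$ or $p\equiv1\pmod4$.
\end{proof}

The factor $\sigma_p$ is the corresponding local density for monic polynomials; see \cite{ABZ,BSW}.

\begin{lemma}\label{sum}
There is $\gamma>0$ such that $\sum_m m^\gamma\nu(m)<\infty$.
\end{lemma}
\begin{proof}
Let $d=n(n-1)$. By Lemma~\ref{fibre} there is $C\in S_n(\Z)$ with $p\nmid\Delta_C$. For each $A$, the polynomial $t\mapsto\Delta_{A+tC}$ has degree $d$ and leading coefficient $\Delta_C$. If its value at $t\in\Z_p$ is divisible by $p^{2k}$, then $t$ is within $p$-adic distance $p^{-2k/d}$ of one of its roots. Averaging over $A$ gives $\nu(p^k)\le dp^{-2k/d}$. Use this for $k>2d$, and use $\nu(p^k)\le\nu(p)\ll p^{-2}$ for $k\le2d$. With $\gamma=1/(4d)$, the Euler factors of the series are $1+O(p^{-3/2})$.
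\end{proof}

\section{Proof of Theorem~\ref{Tail}}

Let $f$ be monic and irreducible of degree $n$, with all roots real. Write $h(f)$ for the order of the $2$-torsion subgroup of the class group of $K$. For an ideal $\fc$ of $\cO$, let $\cS_f(\fc)$ be the set of pairs $(\fa,\delta)$ with $\delta\fc\fd\fa^2=\cO$, taken modulo $(\fa,\delta)\sim(u\fa,u^{-2}\delta)$ for $u\in K^\times$. If this set is not empty, there are $h(f)$ choices for the class of $\fa$, and then $|\cO^\times/\cO^{\times2}|=2^n$ choices for $\delta$. By Theorem~\ref{Hecke}, it is not empty for $\fc=\cO$. Thus
\begin{equation}\label{compare}
|\cS_f(\fc)|\le 2^nh(f)=|\cS_f(\cO)|.
\end{equation}
We fix a representative of each class. We shall bound the number of matrices by the left side of \eqref{compare}, and then count the right side.

\begin{lemma}\label{mult}
Write $\ind(f)=m_0m_1$ with $\gcd(2m_0,m_1)=1$. For every $\epsilon>0$, the number of $A\in S_n(\Z)$ with $\phi_A=f$ that are cyclic modulo every prime factor of $m_1$ is $O_\epsilon(\ind(f)^\epsilon m_0^{n^2}h(f))$.
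\end{lemma}
\begin{proof}
Each $A$ gives a pair $(L,\delta)$ as in Section 2.1. This pair determines $A$ up to the choice of an orthonormal basis of $L$, so up to $2^nn!$ possibilities. By Lemma~\ref{cond}, after changing the identification of $\Q^n$ with $K$, we may assume that $(\fa,\delta)=(\cO L,\delta)$ is one of the representatives of $\cS_f(\fc)$ for some $\fc\mid\ff$. The ideal $\ind(f)\cO$ has $O_\epsilon(\ind(f)^\epsilon)$ divisors. So by \eqref{compare} there are $O_\epsilon(\ind(f)^\epsilon h(f))$ possible pairs $(\fa,\delta)$.

Fix one of them. Since $m_0m_1\fa\subset L\subset\fa$, the lattice $L$ is determined by its image in $\fa/m_0\fa$ and by its completions $L_p$ for $p\mid m_1$. There are at most $m_0^{n^2}$ possible images. For $p\mid m_1$, Nakayama's lemma shows that $L_p$ is free of rank one over $R_p$. Any other possible completion is therefore $wL_p$ with $w\in\cO_p^\times$. Its dual is $w^{-1}L_p$, so $w^2\in R_p^\times$. As $p$ is odd, the finite group $\cO_p^\times/R_p^\times$ has at most $|\cO_p^\times/\cO_p^{\times2}|\le2^n$ elements of order dividing two. The product of these bounds over $p\mid m_1$ is $O_\epsilon(m_1^\epsilon)$.
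\end{proof}

The next lemma is a case of the geometric sieve in which we need uniformity in $G$.

\begin{lemma}\label{pencil}
Let $2\le P\le Z$. Let $G\in\cB(Z)$ have leading principal minors that are non-zero and at most $P$ in absolute value. Consider the matrices $B\in\cB(Z)$ such that $\lambda G-B$ has corank at least two for some $p>P$ and some $\lambda\in\overline{\F}_p$. Their number is $O(Z^NP^{-1}\log Z)$.
\end{lemma}
\begin{proof}
Let $G_k,B_k$ be the leading blocks of order $k$, and let $g_k(x)=\det(xG_k-B_k)$. This polynomial has degree $k$, also modulo any $p>P$. For $2\le k\le n$ let $\rho_k=\res(g_{k-1},g_k)$. Changing the entry $B_{kk}$ adds a constant multiple of $g_{k-1}$ to $g_k$, so $\rho_k$ does not depend on $B_{kk}$.

As a polynomial in $B$, $\rho_k$ is not zero. To see this, take an upper triangular complex matrix $U$ with $U^TGU=I$, and choose $B$ so that $U^TBU$ is the adjacency matrix of a path. Consecutive $g_k$ are then coprime, by their three-term recurrence. So we may discard the $O(Z^{N-1})$ matrices $B$ with some $\rho_k=0$.

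Given $B$, $p$ and $\lambda$ as in the statement, let $k\ge2$ be least such that $\lambda G_k-B_k$ has corank at least two. Then $\lambda G_k-B_k$ and $\lambda G_{k-1}-B_{k-1}$ both have rank $k-2$. Hence $g_{k-1}(\lambda)=g_k(\lambda)=0$ and $p\mid\rho_k$. Fix $k$ and all entries of $B$ except $B_{kk}$. There are $O(\log Z)$ choices for $p$, and then fewer than $k$ choices for $\lambda$. Border a non-zero minor of order $k-2$ of $\lambda G_{k-1}-B_{k-1}$ by the $k$-th row and column. The resulting minor vanishes, which determines $B_{kk}$ modulo $p$. This leaves $O(Z/p+1)=O(Z/P)$ values.
\end{proof}

The shape of a lattice will be recorded by a point of the polytope
\[\cP=\{t\in\R^n:\ t_{n+1-i}=-t_i,\ \ 0\le t_i-t_{i+1}\le1\text{ for all }i\}.\]
This is a cube in the coordinates $t_i-t_{i+1}$, $1\le i\le n/2$. The coordinate $t_1$ is smallest exactly at the vertex $0$, and largest exactly at the vertex $t^*$ given by $t_i^*=(n+1)/2-i$. Put
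\[E(t)=\sum_{i\le j}(t_i+t_j-1)_+-\sum_{i<j}(t_i+t_j)_+.\]

\begin{lemma}\label{convex}
If $n\ge3$, then $E(t)<0$ for all $t\in\cP$ other than $0$ and $t^*$.
\end{lemma}
\begin{proof}
On $\cP$, the term $(t_i+t_j)_+$ equals $t_i+t_j$ if $i+j\le n+1$, and $0$ otherwise. So the second sum is linear and $E$ is convex on $\cP$.

At a vertex, all consecutive differences are $0$ or $1$, and all sums $t_i+t_j=t_i-t_{n+1-j}$ are integers. Hence
\[E(t)=\sum_{i:\,t_i>0}\bigl(2t_i-1-\#\{j>i:t_j>-t_i\}\bigr).\]
Each of the $2t_i-1$ values $t_i-1,t_i-2,\dots,1-t_i$ is taken by some $t_j$ with $j>i$. So every summand is at most $0$. If the vertex is neither $0$ nor $t^*$, then $t_1>0$ and $t_k=t_{k+1}\ge0$ for some $k\le n/2$. This repeated value makes the summand for $i=1$ negative.

By convexity, $E<0$ off the segment joining $0$ to $t^*$. For small $u>0$ we have $E(ut^*)\le-u(t_1^*+t_2^*)=-u(n-2)<0$. By convexity again, $E<0$ in the interior of that segment.
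\end{proof}

\begin{prop}\label{class}
Let $n\ge3$. Let $\mathcal F(H)$ be the set of monic irreducible $f\in\Z[x]$ of degree $n$ whose roots all lie in $[-nH,nH]$ and whose index has a prime factor $p>H^{1/4}$. There is $c_1>0$ such that
\[\sum_{f\in\mathcal F(H)}h(f)\ll H^{N-c_1}.\]
\end{prop}
\begin{proof}
Let $H$ be large and put $T=nH$. By \eqref{compare}, it suffices to count the triples $(f,\fa,\delta)$ with $f\in\mathcal F(H)$ and $(\fa,\delta)$ a representative of $\cS_f(\cO)$. The lattice $\fa$ is self-dual for $\langle\,,\rangle_\delta$. To a basis $e_1,\dots,e_n$ of $\fa$ attach the symmetric integral matrices
\[G=(\langle e_i,e_j\rangle_\delta),\qquad B=(\langle e_i,\theta e_j\rangle_\delta).\]
Then $\det G=\pm1$, and $G^{-1}B$ is the matrix of $\theta$. The pair $(G,B)$ determines the triple, and it determines the basis up to a common sign. Indeed, it determines $f$. If two bases give the same pair, the linear map from one to the other commutes with $\theta$, so it is multiplication by some $u\in K^\times$. The two representatives are then equivalent, hence equal, and $u^2=1$.

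\smallskip\noindent\textbf{The shape of $\fa$.}
Give $K\otimes\R$ the Euclidean norm $\|x\|^2=\sum_\iota|\iota(\delta)|\,\iota(x)^2$, where $\iota$ runs over the real embeddings. Then
\[|\langle x,y\rangle_\delta|\le\|x\|\|y\|,\qquad\|\theta x\|\le T\|x\|.\]
The Euclidean dual of $\fa$ is the image of $\fa$ under the isometry that multiplies each coordinate by the sign of $\iota(\delta)$. So $\fa$ has covolume one, and its successive minima satisfy $\mu_i\mu_{n+1-i}\asymp1$. For $i<n$, take $i$ independent vectors of $\fa$ of length at most $\mu_i$. Their span is not stable under $\theta$, since $f$ is irreducible. Hence $\mu_{i+1}\le T\mu_i$. It follows that $t_i=\frac12\log_T(\mu_{n+1-i}/\mu_i)$ defines a point of $\cP$ with
\begin{equation}\label{minima}
\mu_i\asymp T^{-t_i}\qquad(1\le i\le n).
\end{equation}
By rounding, we may choose $t$ from a fixed set of $O((\log T)^n)$ points of $\cP$ and keep \eqref{minima}.

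Let $x\in\fa$ have length $\mu_1$. Since $\cO x\subset\fa$, Hadamard's inequality gives
\[H^{1/4}<\ind(f)=[\cO x:Rx]\le[\fa:Rx]\le\prod_{k=0}^{n-1}\|\theta^kx\|\le T^{n(n-1)/2}\mu_1^n.\]
Thus $t_1\le t_1^*-1/(4n)+O(1/\log T)$. Put $\eta=1/(20N)$. Then $t_1\le t_1^*-\eta$ for large $H$. Choose a basis of $\fa$ with $\|e_i\|\ll T^{-t_i}$. We distinguish two cases.

\smallskip\noindent\textbf{Case 1.} $t_1\ge\eta$. Replace each $e_j$ by $e_j+\sum_{i<j}u_{ij}e_i$, with integers $|u_{ij}|\le T^{t_i-t_j}$. This gives at least $\prod_{i<j}T^{t_i-t_j}$ bases with the same bounds on their lengths. They share their first vector, so they give distinct pairs $(G,B)$. All these pairs satisfy
\[|G_{ij}|\ll T^{-t_i-t_j},\qquad|B_{ij}|\ll T^{1-t_i-t_j}.\]
There are $O(T^{u_+})$ integers of size $O(T^u)$. So the number of triples with a given $t$ is $O(T^\beta)$, where
\[\beta=\sum_{i\le j}(-t_i-t_j)_++\sum_{i\le j}(1-t_i-t_j)_+-\sum_{i<j}(t_i-t_j).\]
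By the symmetry of $t$, the first sum equals $\sum_{i\le j}(t_i+t_j)_+$. The third equals $\sum_{i,j}(t_i-t_j)_+=\sum_{i,j}(t_i+t_j)_+$. Since $\sum t_i=0$, the second equals $N+\sum_{i\le j}(t_i+t_j-1)_+$. Therefore $\beta=N+E(t)$. By Lemma~\ref{convex} and compactness, $E\le-c_2<0$ on the part of $\cP$ where $\eta\le t_1\le t_1^*-\eta$. This case contributes $O(T^{N-c_2}(\log T)^n)$ triples.

\smallskip\noindent\textbf{Case 2.} $t_1<\eta$. The entries of $G$ are $O(T^{2\eta})$, and those of $B$ are $O(T^{1+2\eta})$. Let $p>H^{1/4}$ divide $\ind(f)$. Then $g(\theta)/p\in\cO$ for some $g\in\Z[x]$ of degree less than $n$ that is non-zero modulo $p$. Because $\fa$ is an $\cO$-module, $g(\theta)$ kills $\fa/p\fa$. So $G^{-1}B$ is not cyclic modulo $p$, and $\lambda G-B$ has corank at least two for some $\lambda\in\overline\F_p$.

Fix $G$, in one of $O(T^{2\eta N})$ ways. The product of the leading principal minors of $U^TGU$ is a polynomial of degree $n(n+1)$ in the entries of $U$. It is not zero, since $G$ can be diagonalized. So it is non-zero at some integral $U$ with entries in $[0,n(n+1)]$. For this $U$, the minors are $O(T^{2n\eta})$, hence less than $H^{1/4}$, and $B\mapsto U^TBU$ is injective. Apply Lemma~\ref{pencil} to $U^TGU$ and $U^TBU$, with $P=H^{1/4}$ and $Z\asymp T^{1+2\eta}$. This case contributes
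\[O(T^{N+4\eta N-1/4}\log T)=O(T^{N-1/20}\log T)\]
triples. The two cases together prove the proposition.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{Tail}}}]
The count decreases as $X$ grows. So we may assume that $H$ is large and $X\le H^b$, where $b\in(0,1/4]$ is a small constant.

By Lemma~\ref{fibre}, some $A$ has $\phi_A$ irreducible modulo $2$, so the generic characteristic polynomial is irreducible. By Theorem~\ref{HIT}, we may discard the $O(H^{N-1/2}\log H)$ matrices with $\phi_A$ reducible. Now $\Delta_A\neq0$. Let $s$ be the largest integer with $s^2\mid\Delta_A$. We must count the matrices with $s>X$.

For $m\le H^{1/2}$, there are $O(\nu(m)H^N)$ matrices in $\cB(H)$ with $m^2\mid\Delta_A$. By Lemma~\ref{sum}, we may discard the $O(H^NX^{-\gamma})$ matrices for which $s$ has a divisor in $(X,H^{1/2}]$. Let $s_0$ be the part of $s$ composed of primes at most $H^{1/4}$. If $s_0>X$, multiplying its prime factors together one at a time produces a divisor in $(X,XH^{1/4}]$, which has been excluded. So $s_0\le X$, and $s$ has a prime factor $p>H^{1/4}$.

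Suppose first that $n=2$. There are $O(H^{7/4})$ positive integers up to $8H^2$ that are divisible by the square of such a prime. Each is of the form $(A_{11}-A_{22})^2+4A_{12}^2$ for at most $H^{1+o(1)}$ matrices in $\cB(H)$. This finishes the proof for $n=2$.

Now let $n\ge3$. By Lemmas~\ref{types} and~\ref{local}, $|\cY(\F_p)|\le\nu(p)p^N\ll p^{N-2}$ for all $p$. By the Lang--Weil estimate, $\cY_\Q$ has codimension at least two. By Theorem~\ref{Ek}, we may discard the $O(H^{N-1/4})$ matrices whose reduction lies in $\cY(\F_p)$ for some $p>H^{1/4}$.

By Lemma~\ref{types}, each remaining $A$ is cyclic modulo every $p>H^{1/4}$, and $\phi_A\in\mathcal F(H)$. Let $m_0$ be the part of $\ind(A)$ composed of primes at most $H^{1/4}$. Since $\ind(A)\mid s$, we have $m_0\le X$. By Lemma~\ref{mult} and Proposition~\ref{class}, the number of remaining matrices is at most
\[H^{o(1)}X^{n^2}\sum_{f\in\mathcal F(H)}h(f)\ll H^{N-c_1+bn^2+o(1)}.\]
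Taking $b\le c_1/(2n^2)$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{Main2}}

Put $X=H^{1/4}$, and let $\mu$ be the M\"obius function. Consider the sum of $\mu(m)$ over the $m\le X$ with $m^2\mid\Delta_A$. Unless $A$ is counted in Theorem~\ref{Tail}, this sum is $1$ when $\Delta_A$ is square-free and $0$ otherwise. For the exceptional $A$, it is at most $H^{o(1)}$ in absolute value if $\Delta_A\ne0$, and at most $X$ for the $O(H^{N-1})$ matrices with $\Delta_A=0$. So, for some $c>0$, the number of $A\in\cB(H)$ with square-free discriminant is
\[\sum_{m\le X}\mu(m)\nu(m)\bigl((2H)^N+O(m^2H^{N-1})\bigr)+O(H^{N-c}).\]
By Lemma~\ref{sum}, extending the main sum to all $m$ costs $O(H^NX^{-\gamma})$. After decreasing $c$, we obtain the first formula with $D_n=\prod_p(1-\nu(p))$. By Lemma~\ref{local}, this product is positive and has the stated value. All these discriminants are odd, by Lemma~\ref{types}.

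By Dedekind's criterion, whether $p\mid\ind(A)$ depends only on $A$ modulo $p^2$. This condition implies $p^2\mid\Delta_A$, so its density $\nu'(p)$ is at most $\nu(p)$. The same argument gives the second formula with $D_n'=\prod_p(1-\nu'(p))$.

To see that $D_n'>D_n$, take $A=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)\oplus A'$. Here $A'$ is absent if $n=2$. Otherwise $\phi_{A'}$ modulo $2$ is irreducible and different from $x$, which is possible by Lemma~\ref{fibre}. Then $\Z_2[A]$ is the product of $\Z_2[\sqrt2]$ and an unramified ring. So $4\mid\Delta_A$ and $2\nmid\ind(A)$, and hence $\nu'(2)<\nu(2)$. \qed

\section{Proof of Theorem~\ref{Main3}}

If $x$ is a column of some $Q\in\cQ_A$, then $x^TA^kx\in\Z$ for all $k\ge0$. This is the isotropy condition used in~\cite{V2}. We first bound its probability.

\begin{lemma}\label{krylov}
Let $x\in\Q^n$ be a unit vector with least common denominator $d$. The matrices $A\in S_n(\Z)$ with $x^TA^kx\in\Z$ for all $k\ge0$ have density $O(d^{-n})$ if $d$ is odd, and $O(nd^{-n})$ if $d$ is even. The implied constants are absolute.
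\end{lemma}
\begin{proof}
The condition is periodic modulo $d^2$, so we can work at one prime at a time. Let $p^a$ exactly divide $d$, with $a\ge1$. Let $L=\Z_p^n$, and let $A$ be uniformly distributed in $S_n(\Z_p)$. We bound the probability that the inner product is integral on $M=\Z_p[A]x$.

We construct integers $a=a_1\ge a_2\ge\cdots$ and vectors $v_1=p^ax,v_2,\ldots$ in $L$, revealing $Av_1,Av_2,\dots$ in turn. The process is abandoned as soon as a non-integral inner product is found. At the start of step $k$, the following will hold:
\begin{itemize}
\item $a_k\ge1$, and $v_1,\dots,v_k$ are independent modulo $p$ and determined by $Av_1,\dots,Av_{k-1}$;
\item the vectors $x_j=p^{-a_j}v_j$, $j\le k$, lie in $M$ and have integral inner products;
\item $Ax_j\in\Z_px_1+\dots+\Z_px_{j+1}$ for $j<k$.
\end{itemize}
Let $V$ be the $\Z_p$-span of $v_1,\dots,v_k$, and let $U$ be its orthogonal complement in $L$, of rank $n-k$. Then $V\subset U+p^{a_k}L$, so $2k\le n$.

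Put $w=Av_k$, and write the form $A$ in a basis of $L$ extending $v_1,\dots,v_k$. This shows that, given the earlier steps, $v_k^Tw$ is uniform in $\Z_p$, and that given also $v_k^Tw$, the vector $w$ is uniform on a coset of $U$.

The requirement $x_k^TAx_k\in\Z_p$ holds with probability $p^{-2a_k}$; assume it. For $j<k$ we have $v_j^Tw=p^{a_j+a_k}x_k^TAx_j$. So $p^{a_k}\mid v_j^Tw$ for all $j\le k$, and $w$ modulo $p^{a_k}$ is uniform on $U/p^{a_k}U$. Thus, for each $0\le b\le a_k$, we have $w\in V+p^bL$ with probability $p^{-b(n-2k)}$.

Take the largest such $b$, and put $a_{k+1}=a_k-b$. If $a_{k+1}=0$, stop. Otherwise write $w=v+p^bv_{k+1}$, where $v\in V$ depends only on $w$ modulo $p^b$. Then $x_{k+1}=Ax_k-p^{-a_k}v$ lies in $M$, because $a_j\ge a_k$ for $j\le k$. To reach step $k+1$ we need the vector $y=v_{k+1}$ to satisfy
\begin{equation}\label{next}
y\notin V+pL,\qquad y^Ty\equiv0\pmod{p^{2j}},\qquad\text{where }j=a_{k+1}.
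\end{equation}

For fixed $b$, and given $w$ modulo $p^b$, the vector $y=(w-v)/p^b$ is uniform on a coset of $U$. The first condition in \eqref{next} says that $z\mapsto y^Tz$ is non-zero on $U/pU$. For odd $p$, it makes $y$ a non-singular zero modulo $p$ of a polynomial of degree at most two on the coset. Such zeros have proportion at most $2/p$. By Hensel's lemma, \eqref{next} has probability at most $\pi_p(j)=2p^{-2j}$. For $p=2$, use
\[(y+4z)^T(y+4z)=y^Ty+8(y^Tz+2z^Tz).\]
When the first condition holds, the last bracket is uniform in $\Z_2$ for uniform $z\in U$. So \eqref{next} has probability at most $\pi_2(j)=\min(1,2^{3-2j})$.

Hence the probability of stopping with a given sequence $a_1\ge\dots\ge a_r>a_{r+1}=0$ is at most
\[\prod_{k=1}^rp^{-2a_k-(a_k-a_{k+1})(n-2k)}\prod_{k=2}^r\pi_p(a_k)=p^{-an}\prod_{k=2}^r\pi_p(a_k).\]
Since $r\le n/2$, the sum over all sequences is at most $p^{-an}C_p$, where $C_p=\prod_{j\ge1}\sum_{i=0}^n\pi_p(j)^i$. Finally, $C_2=O(n)$ and $\prod_{p>2}C_p=O(1)$, with absolute constants.
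\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{Main3}}}]
Let $\mathcal N_X$ be the set of $A$ for which some $Q\in\cQ_A$ has $1<\ell(Q)\le X$. There are finitely many orthogonal matrices of bounded level. So $\mathcal N_X$ is periodic and has a density. If $A\notin\mathcal N_X$ is not rigid, then Theorem~\ref{Main1} shows that $m^2\mid\Delta_A$ for some $m>X$. By Theorem~\ref{Tail}, such $A$ have upper density $O(X^{-c})$. Hence $\varepsilon_n$ exists, and it is the limit of the densities of the sets $\mathcal N_X$. This allows us to use union bounds over all $Q$. From now on $n$ is large and implied constants are absolute.

\smallskip\noindent\textbf{Case 1.} \emph{Some column of $Q$ has denominator $d\ge3$.} Let $r_n(k)$ be the number of representations of $k$ as a sum of $n$ squares. There are at most $r_n(d^2)\le(2n+1)^{d^2}$ possible columns. By Lemma~\ref{krylov}, $d=3$ contributes $O(n^93^{-n})$, and $4\le d\le7$ contributes $O(n^{50}4^{-n})$. For $d\ge8$, we use $r_2(k)\ll d^{1/2}$ for $k\le d^2$ to get
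\[r_n(d^2)\ll d^{1/2}\sum_{y\in\Z^{n-2}}e^{64\pi(1-y^Ty/d^2)}\ll d^{1/2}(1+d/8)^{n-2}\le d^{1/2}(d/4)^{n-2}.\]
So these $d$ contribute $O(n4^{-n}\sum_dd^{-3/2})$. The total for this case is $O(n^93^{-n})$.

\smallskip\noindent\textbf{Case 2.} $\ell(Q)=2$. A non-integral column of $Q$ has exactly four non-zero entries, each $\pm1/2$. So the columns of $2Q$ span a non-zero subspace $C\subset\F_2^n$ that is generated by vectors of weight four. It satisfies $C\subset C^\perp$ and $AC\subset C$. There are at most $n^{4r}$ such spaces of dimension $r\le n/2$.

The condition $AC\subset C$ says that $u^TAw=0$ for all $u\in C$ and $w\in C^\perp$. This amounts to $r(r+1)/2+r(n-2r)\ge rn/4$ independent linear conditions. Hence the dimensions $2\le r\le8$ contribute $O(n^{32}4^{-n})$. The dimensions $r\ge9$ contribute at most $\sum_{r\ge9}(n^42^{-n/4})^r=O(4^{-n})$.

If $r=1$, then $C$ is spanned by a $(0,1)$-vector $v$ of weight four. The value of $u^TAu$ modulo $4$ depends only on $u$ modulo $2$. So $A$ belongs to the set $\mathcal E_v$ defined by
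\[Av\equiv0\text{ or }v\pmod2,\qquad v^TAv\equiv0\pmod4.\]
The second condition has probability $1/4$. Given it, $Av$ is uniform on the hyperplane $v^\perp\subset\F_2^n$. So $\mathcal E_v$ has density $2^{-n}$. As there are $\binom n4$ vectors $v$, this proves the upper bound.

\smallskip
Conversely, let $A\in\mathcal E_v$, and let $Q=I-\frac12vv^T$. This is an orthogonal matrix of level two, and
\[Q^TAQ=A-\tfrac12\bigl(v(Av)^T+(Av)v^T\bigr)+\tfrac14(v^TAv)vv^T\]
is integral. So $A$ is not rigid. For $v\ne v'$, the pair $(Av,Av')$ modulo $2$ is uniform on a space of dimension $2n-1$. Hence $\mathcal E_v\cap\mathcal E_{v'}$ has density at most $4\cdot2^{1-2n}$. Inclusion--exclusion gives $\varepsilon_n\ge\binom n42^{-n}-O(n^84^{-n})$. This completes the proof.
\end{proof}

\section{Examples}

\noindent\textbf{Example 1.} Let $v=(a,b)^T$, where $a,b$ are coprime and $m=a^2+b^2>1$ is odd. The matrix $A=vv^T$ has $\phi_A=x(x-m)$, so $\ind(A)=m$ and $\Delta_A=m^2$. The reflection $Q=I-2vv^T/m$ commutes with $A$ and has level $m$. Thus all the divisibilities in Theorem~\ref{Main1} are equalities.

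\medskip\noindent\textbf{Example 2.} Let $q=2n+1$ be prime. Let $A$ be the adjacency matrix of the path on $n$ vertices, with one diagonal entry $1$ at an end vertex. Its eigenvalues are $-2\cos(2\pi j/q)$ for $1\le j\le n$. So $\Z[A]$ is the ring of integers of the real cyclotomic field $\Q(\cos(2\pi/q))$, and $\Delta_A=q^{n-1}$. For $n\ge3$, Theorem~\ref{WYthm} does not apply, but $A$ is rigid by Theorem~\ref{Main1}.

\medskip\noindent\textbf{Example 3.} Theorem~\ref{Main2} gives
\[D_3=\frac3{\pi^2}\prod_{p>2}\Bigl(1-\frac2{p^2}+\frac1{p^3}\Bigr)\approx0.208.\]
For $n\ge3$, the Euler factors $\kappa_p\sigma_p$ are $1-O(p^{-2})$ uniformly in $n$. Hence
\[\lim_{n\to\infty}D_n=\frac12\prod_{p>2}\Bigl(1-\frac{3p-1}{p^2(p+1)}\Bigr)\prod_{j\ge1}\frac1{\zeta(2j)}=0.1686\ldots,\]
which is the constant in \cite[Conjecture 1.7]{LV}. As a check, $\kappa_2\sigma_2$ is $0.3461$ for $n=8$ and $0.3447$ for $n=10$, to four places. The frequencies of odd discriminants observed in~\cite{LV} for these orders are $0.346$ and $0.345$.

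\section{Conclusions and future work}

The levels in $\cQ_A$ are controlled by the index of $\Z[A]$, which can be much smaller than the largest square factor of $\Delta_A$ would suggest. For each fixed order, square-free discriminants have the positive density predicted by local considerations, and rigidity fails only on a set whose density is exponentially small in $n$. Several questions remain.

\begin{enumerate}
\item We let $H\to\infty$ before $n\to\infty$. The conjecture of Lvov and Van Werde concerns $(0,1)$-matrices of growing order. It is not proved here, although the constants agree.
\item Matrices with zero diagonal have density zero, so Theorems~\ref{Main2} and~\ref{Main3} say nothing about simple graphs. A version of Theorem~\ref{Tail} for such matrices would be of interest.
\item We have not tried to optimize the exponent $c$. It would also be natural to apply the method of Proposition~\ref{class} to the tail estimates assumed in \cite{HSV,Si}.
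\end{enumerate}

\end{document}
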